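\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)}}

\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\ODD}{\mathsf{ODD}^\kappa_\kappa}
\newcommand{\ODDw}{\mathsf{ODD}^\omega_\omega}
\newcommand{\KLW}{\mathsf{KLW}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\DK}{\mathsf{DK}}
\newcommand{\Dk}{\mathsf{D}_\kappa}
\newcommand{\Gd}{\mathbf{\Pi}^0_2(\kappa)}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}[section]
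\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The strength of the open dihypergraph dichotomy]
{The exact strength of the open dihypergraph dichotomy and its global version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open dihypergraph dichotomy for a subset $X$ of the generalized Baire space $\kk$ asserts that every box-open $\kappa$-dimensional directed hypergraph on $X$ is either $\kappa$-colorable or receives a continuous homomorphism from a fixed non-colorable one. Schlicht and Szir\'aki obtained it for all definable sets $X$ by collapsing a Mahlo cardinal to $\kappa^+$. They asked whether the Mahlo cardinal is needed and whether the conclusion can hold at all regular cardinals at once. We show that both answers are positive.
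\begin{enumerate}
\item The dichotomy for all definable sets implies that $\kappa^+$ is Mahlo in $\HOD$. For uncountable $\kappa$, its single instance $X=\kk$ refutes $\square_\kappa$ and implies that $\kappa^+$ is Mahlo in $L$.
\item The dichotomy for all definable sets at all regular infinite cardinals is equiconsistent with a proper class of Mahlo cardinals.
\end{enumerate}
We also characterize the dichotomy for coanalytic sets of reals, and show that several of its consequences have the strength of a Mahlo cardinal. These include the Cantor--Bendixson decomposition of arbitrary subsets of $\kk$ and the Dole\v{z}al--Kubi\'s dichotomy for uncountable $\kappa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many dichotomies say that a definable set is either small or contains a large object of a simple form. One may ask what happens when the notion of smallness is not itself definable. For analytic sets this makes no difference. Solecki proved that for an arbitrary family of closed sets, an analytic set which is not covered by countably many of them has a $G_\delta$ subset with the same property \cite{Sol94}. Di Prisco and Todor\v{c}evi\'c established this covering property for all sets and families in the $L(\mathbb R)$ of Solovay's model \cite{DT98}; see \cite{GN26} for recent applications. To treat $\mathbf\Sigma^1_2$ sets and arbitrary families, Solecki assumed much more than an inaccessible cardinal, namely that every set of reals has a sharp.

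The same issue appears when one passes from graphs to hypergraphs. Feng proved the open graph dichotomy for analytic sets and for the definable sets of Solovay's model \cite{Fen93}. Every open graph on the Baire space is coded by a real. This is no longer true of the box-open infinite dimensional directed hypergraphs for which Carroy, Miller and Soukup proved a dichotomy on analytic sets \cite{CMS20}. Schlicht and Szir\'aki extended the latter dichotomy to definable subsets of generalized Baire spaces and derived many regularity properties from it \cite{SS}.\footnote{They also announce that in the countable setting, the dichotomy is equivalent to the covering property above \cite[Section~7]{SS}.} Our aim is to find the optimal hypothesis for their theorem and to prove it for all regular cardinals simultaneously.

We first recall their setting. Whenever we discuss the dichotomy at $\kappa$ in some model, it is understood that $\kappa$ is infinite and $\kappa^{<\kappa}=\kappa$ holds in that model. The space $\kk$ has the basic open sets $N_t=\{x\in\kk: t\subseteq x\}$ for $t\in{}^{<\kappa}\kappa$. A \emph{dihypergraph} on $\kk$ is a set $H$ of non-constant $\kappa$-sequences in $\kk$, called \emph{hyperedges}. It is \emph{box-open} if it is a union of products $\prod_{i<\kappa}N_{t_i}$. A set is \emph{$H$-independent} if no hyperedge has all its terms in it. We write $H\restr X=H\cap{}^\kappa X$ and call this \emph{$\kappa$-colorable} if $X$ is a union of $\kappa$ many $H$-independent sets. A \emph{homomorphism} is a map that sends hyperedges to hyperedges. Let
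\[
\HH:=\bigcup_{t\in{}^{<\kappa}\kappa}\ \prod_{i<\kappa}N_{t\conc\langle i\rangle}.
\]

\begin{definition}[\cite{CMS20,SS}]
For $X\subseteq\kk$, the \emph{open dihypergraph dichotomy} is the statement:
\begin{quotation}
$\ODD(X)$: For every box-open dihypergraph $H$ on $\kk$, either $H\restr X$ is $\kappa$-colorable or there is a continuous homomorphism $f:\kk\to X$ from $\HH$ to $H\restr X$.
\end{quotation}
$\ODD(\mathcal C)$ asserts this for all subsets $X$ of $\kk$ in a class $\mathcal C$, and $\ODD(\mathcal C,\mathcal D)$ is its restriction to $H\in\mathcal D$.
\end{definition}

We write $\Dk$ for the class of sets definable from a $\kappa$-sequence of ordinals. The following is the main theorem of \cite{SS} in dimension $\kappa$, which implies its versions in smaller dimensions.

\begin{theorem}[Schlicht, Szir\'aki {\cite[Theorem~1.4]{SS}}]\label{thm:SS}
Suppose $\kappa<\lambda$ are regular infinite cardinals and $G$ is $\Col(\kappa,{<}\lambda)$-generic over $V$.
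\begin{enumerate}
\item If $\lambda$ is inaccessible in $V$, then $\ODD(\Dk,\Dk)$ holds in $V[G]$.
\item If $\lambda$ is Mahlo in $V$, then $\ODD(\Dk)$ holds in $V[G]$.
\end{enumerate}
\end{theorem}

They observed that a reflection lemma in their proof of (2) requires a Mahlo cardinal \cite[Remark~4.1.3]{SS}, and asked whether the dichotomy itself does \cite[Problem~7.2]{SS}. Our first result, proved in Subsection~\ref{sub:lower}, shows that it does.

\begin{theorem}\label{thm:lower}\
\begin{enumerate}
\item If $\ODD(\Dk)$ holds, then $\kappa^+$ is Mahlo in $\HOD$ and hence in $L$.
\item If $\kappa$ is uncountable and $\ODD(\kk)$ holds, then $\square_\kappa$ fails and $\kappa^+$ is Mahlo in $L$.
\end{enumerate}
\end{theorem}

Thus $\ODD(\Dk)$ is equiconsistent with a Mahlo cardinal, both for $\kappa=\omega$ and for uncountable $\kappa$. In Subsection~\ref{sub:levy} we turn Theorem~\ref{thm:SS}~(2) into an equivalence.

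\begin{theorem}\label{thm:exact}
Suppose $\kappa$ is a regular infinite cardinal, $\lambda>\kappa$ is inaccessible and $G$ is $\Col(\kappa,{<}\lambda)$-generic over $V$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is Mahlo in $V$.
\item In $V[G]$, $\ODD(X)$ holds for every $X\subseteq\kk$ that is definable from a $\kappa$-sequence of ordinals together with an element of $V$.
\end{enumerate}
If $0^\#$ does not exist, then they are also equivalent to each of the following:
\begin{enumerate}[start=3]
\item $V[G]$ satisfies $\ODD(\Dk)$.
\item $V[G]$ satisfies $\ODD(\kk)$ if $\kappa>\omega$, and $\ODDw(\mathbf\Pi^1_1)$ if $\kappa=\omega$.
\end{enumerate}
\end{theorem}

Schlicht and Szir\'aki proved a global version of Theorem~\ref{thm:SS}~(1) and asked for one of (2) \cite[Problem~7.1]{SS}. The obstacle is that later collapses add new dihypergraphs. We show in Subsection~\ref{sub:global} that these cannot be counterexamples.

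\begin{theorem}\label{thm:global}
If there is a proper class of Mahlo cardinals, then some class forcing extension satisfies $\mathsf{ZFC}$ and $\ODD(\Dk)$ for every regular infinite cardinal $\kappa$. Conversely, the latter statement implies that $L$ has a proper class of Mahlo cardinals.
\end{theorem}

In the countable setting, we obtain a characterization in $\mathsf{ZFC}$. It is proved in Subsection~\ref{sub:countable}, and its last condition takes the place of the sharps in Solecki's theorem.

\begin{theorem}\label{thm:countable}
The following are equivalent:
\begin{enumerate}
\item $\ODDw(\mathbf\Sigma^1_2)$.
\item $\ODDw(\mathbf\Pi^1_1)$.
\item For every $A\subseteq\omega_1$, some $\alpha<\omega_1$ is uncountable in $L[A\cap\alpha]$.
\end{enumerate}
\end{theorem}

The counterexamples are constructed in Section~\ref{sec:rules}. They come from recursions of length $\kappa^+$ that choose one of at most $\kappa$ many candidates at each step. The candidates depend definably on the earlier choices, but the choices need not be definable. We code an initial run by listing both its chosen and its rejected candidates. Two runs are comparable exactly when nothing rejected by the first is chosen by the second. This is a $\Gd$ condition on the codes, however complex the recursion is. The use of a recursion that computes its own next step from a reshaped set is borrowed from the coding method of Jensen and Solovay \cite{JS70}. For uncountable $\kappa$, the construction gives the following.

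\begin{theorem}\label{thm:objects}
Suppose $\kappa$ is uncountable, and $\square_\kappa$ holds or $\kappa^+$ is not Mahlo in $L$.
\begin{enumerate}
\item There is a set $Y\subseteq\kk$ of size $\kappa^+$ all of whose subsets of size at most $\kappa$ are $\Gd$ in $\kk$.
\item Some $\Gd$ graph on a closed subset of $\kk$ has a clique of size $\kappa^+$ but no $\kappa$-perfect clique.
\end{enumerate}
\end{theorem}

Section~\ref{sec:app} deduces that eight of the ten statements listed in \cite[Problem~7.2]{SS} are equiconsistent with a Mahlo cardinal. Among them are principles first obtained from a measurable cardinal by V\"a\"an\"anen \cite{Vaa91} and by Szir\'aki and V\"a\"an\"anen \cite{SV17}. Section~\ref{sec:outlook} records what remains open.

\numberwithin{theorem}{subsection}

\section{Preliminaries}

\subsection{Notation}

We write $\lh(s)$ for the length of a sequence $s$. Two sequences are \emph{comparable} if one is an initial segment of the other. A subset of a space is $\Gd$ if it is an intersection of $\kappa$ many open sets. Every closed subset of $\kk$ is $\Gd$.

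The set of branches of length $\kappa$ of a subtree $T$ of ${}^{<\kappa}\kappa$ is denoted by $[T]$. A nonempty closed set $P\subseteq\kk$ is \emph{$\kappa$-perfect} if it has no isolated points and the tree $T(P)$ of proper initial segments of its elements is closed under increasing unions of length less than $\kappa$. We need the following form of the Baire category theorem.

\begin{lemma}\label{lem:baire}
Every dense $\Gd$ subset of a $\kappa$-perfect set $P$ has size greater than $\kappa$.
\end{lemma}

\begin{proof}
The complement of a point is dense and open in $P$. So it suffices to show that dense open subsets $U_i$ of $P$, for $i<\kappa$, have a common point. Build a strictly increasing sequence $\langle t_i:i<\kappa\rangle$ in $T(P)$ with $N_{t_{i+1}}\cap P\subseteq U_i$, taking unions at limits. Its union is such a point.
\end{proof}

We call a subset of $H(\kappa^+)$ \emph{$\mathbf\Sigma_1$} if it is $\Sigma_1$-definable over $(H(\kappa^+),\in)$ with parameters. This class is closed under bounded quantification.

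\begin{fact}[{\cite[Section~2]{Luc12}, \cite[Lemma~25.25]{Jec03}}]\label{fact:sigma1}
Suppose $Z$ is a $\mathbf\Sigma_1$ subset of a finite power of $\kk$. If $\kappa>\omega$, then $Z$ is a continuous image of a closed subset of $\kk$. If $\kappa=\omega$, then $Z$ is a continuous image of a $\mathbf\Pi^1_1$ subset of ${}^\omega\omega$.
\end{fact}

Using G\"odel pairing, we view each $u\in\kk$ as a sequence $\langle (u)_i:i<\kappa\rangle$ in $\kk$ and let
\[
S(u):=\{z\in\kk:\ (u)_i=\langle1\rangle\conc z\text{ for some }i<\kappa\}.
\]
Every subset of $\kk$ of size at most $\kappa$, including $\emptyset$, has the form $S(u)$. The set $\{u: z\notin S(u)\}$ is $\Gd$ for each $z$. So is $\{(u,v):S(u)\cap S(v)=\emptyset\}$, since its complement is the union over $i,j<\kappa$ of the closed sets defined by $(u)_i=(v)_j\wedge (u)_i(0)=1$.

\subsection{Dihypergraphs and trees}

As in \cite{SS}, a subtree $T$ of ${}^{<\kappa}\kappa$ is an \emph{$H$-independent tree} if there are no $t_i\in T$ for $i<\kappa$ with $\prod_{i<\kappa}N_{t_i}\subseteq H$.

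\begin{fact}[{\cite[Subsections~3.1 and~3.2]{SS}}]\label{fact:basic}\
\begin{enumerate}
\item $\HH$ is not $\kappa$-colorable.
\item Let $H$ be box-open. Then closures of $H$-independent sets are $H$-independent, and so is $[T]$ for every $H$-independent tree $T$.
\end{enumerate}
\end{fact}

\subsection{Forcing}

We use McAloon's coding into the continuum function \cite{McA71} in the following standard form.

\begin{fact}\label{fact:coding}
For every set $B$ of ordinals and every infinite cardinal $\theta$, some ${<}\theta^+$-closed set forcing codes $B$ into the continuum function above $\theta$. Then $B$ is ordinal definable in the extension and remains so after any further forcing of size less than $\theta$.
\end{fact}

\section{Sparse sets and rules}\label{sec:rules}

Subsection~\ref{sub:sparse} isolates a topological obstruction to the dichotomy, and Subsection~\ref{sub:paths} produces it from certain recursions of length $\kappa^+$. The last two subsections obtain such recursions from reshaped sets and from square sequences.

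\subsection{Sparse sets}\label{sub:sparse}

\begin{definition}
Let $Y\subseteq X\subseteq\kk$. We call $Y$ \emph{sparse in $X$} if $|Y|=\kappa^+$ and every subset of $Y$ of size at most $\kappa$ is $\Gd$ in $X$.
\end{definition}

\begin{lemma}\label{lem:sparse}
If some set $Y$ is sparse in $X$, then $\ODD(X)$ fails.
\end{lemma}

\begin{proof}
We use the dihypergraph $\CC^Y$ of \cite[Subsection~6.2]{SS}, which is due to Carroy and Miller for $\kappa=\omega$. Its hyperedges are the sequences $\langle x_i:i<\kappa\rangle$ that converge to some $y\in Y$ different from every $x_i$. It is box-open: given such a sequence, choose $t_i\subsetneq x_i$ of length at least $i$ with $y\notin N_{t_i}$. Then $\prod_{i<\kappa}N_{t_i}\subseteq\CC^Y$.

Every $\CC^Y$-independent subset of $Y$ is discrete and therefore has size at most $\kappa$. Hence $\CC^Y\restr X$ is not $\kappa$-colorable.

Suppose that $f:\kk\to X$ is a homomorphism from $\HH$ to $\CC^Y$. Fix $t\in{}^{<\kappa}\kappa$. The image of each sequence in $\prod_{i<\kappa}N_{t\conc\langle i\rangle}$ converges to a point of $Y$. This point $y_t$ does not depend on the sequence, since we can combine the even terms of one sequence with the odd terms of another.

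The set $Q:=\{y_t:t\in{}^{<\kappa}\kappa\}$ has size at most $\kappa$. So $X\setminus Q$ is a union of relatively closed subsets $F_j$ of $X$ for $j<\kappa$. Each $f^{-1}(F_j)$ is $\HH$-independent, since otherwise $F_j$ would contain some $y_t$. Each $f^{-1}(\{y\})$ for $y\in Q$ is $\HH$-independent, since hyperedges are non-constant. These sets cover $\kk$, contradicting Fact~\ref{fact:basic}~(1).
\end{proof}

\subsection{Rules and paths}\label{sub:paths}

\begin{definition}
A \emph{rule} is a partial function $\Phi$ on ${}^{<\kappa^+}(\kk)$ whose values are subsets of $\kk$ of size at most $\kappa$. A sequence $s$ in $\kk$ of length at most $\kappa^+$ is a \emph{path} for $\Phi$ if for all $\beta,\gamma<\lh(s)$, we have $s\restr\beta\in\dom(\Phi)$ and
\[
s(\gamma)\in\Phi(s\restr\beta)\ \Longleftrightarrow\ \gamma=\beta.
\]
The rule is \emph{long} if it has a path of length $\kappa^+$. The set of points \emph{rejected} by a path $s$ is
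\[
R(s):=\Big(\bigcup_{\beta<\lh(s)}\Phi(s\restr\beta)\Big)\setminus\ran(s).
\]
\end{definition}

Paths are injective, and their initial segments are again paths.

\begin{lemma}\label{lem:comparable}
Two paths $s,s'$ for $\Phi$ are comparable if and only if $R(s)\cap\ran(s')=\emptyset$. In particular, a path is determined by its range.
\end{lemma}

\begin{proof}
Suppose that they are incomparable and let $\beta$ be least with $s(\beta)\neq s'(\beta)$. Then $s'(\beta)\in\Phi(s\restr\beta)$. The only value of $s$ in this set is $s(\beta)$, so $s'(\beta)\in R(s)$.

If $s'\subseteq s$, then $R(s)\cap\ran(s')=\emptyset$ by definition. If $s\subseteq s'$ and $s'(\gamma)\in\Phi(s\restr\beta)$ for some $\beta<\lh(s)$, then $\gamma=\beta$. So $s'(\gamma)\in\ran(s)$, and $s'(\gamma)$ is not rejected by $s$.

It follows that paths with the same range are comparable. They are then equal, as they are injective.
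\end{proof}

Let $Z_\Phi$ be the set of all $(z,u,v)\in(\kk)^3$ such that for some path $s$ of successor length $\alpha+1<\kappa^+$,
\[
z=s(\alpha),\qquad S(u)=R(s),\qquad S(v)=\ran(s).
\]
Every such path is coded by some triple, since $|R(s)|\leq\kappa$. Every triple in $Z_\Phi$ codes a unique path by the previous lemma.

\begin{theorem}\label{thm:rule}
Suppose $\Phi$ is a long rule and $Z_\Phi$ is a continuous image of $X\subseteq\kk$.
\begin{enumerate}
\item Some set $Y$ is sparse in $X$.
\item Some $\Gd$ graph on $X$ has a clique of size $\kappa^+$ but no $\kappa$-perfect clique.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x\mapsto(z_x,u_x,v_x)$ be a continuous map from $X$ onto $Z_\Phi$, and let $s_x$ be the path coded by this triple. Fix a path $r$ of length $\kappa^+$. For each $\alpha<\kappa^+$, choose $y_\alpha\in X$ with $s_{y_\alpha}=r\restr(\alpha+1)$. Then $Y:=\{y_\alpha:\alpha<\kappa^+\}$ has size $\kappa^+$.

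\begin{claim*}
Let $\delta<\kappa^+$ and $x\in X$. Then $x\in\{y_\alpha:\alpha<\delta\}$ if and only if
\begin{enumerate}[label={\upshape(\alph*)}]
\item $r(\beta)\notin S(u_x)$ for all $\beta\leq\delta$,
\item $r(\delta)\notin S(v_x)$, and
\item for all $\alpha<\delta$, either $z_x\neq r(\alpha)$ or $x=y_\alpha$.
\end{enumerate}
\end{claim*}

\begin{proof}
By Lemma~\ref{lem:comparable}, (a) says that $s_x$ is comparable with $r\restr(\delta+1)$. Since $r$ is injective, (a) and (b) together say that $s_x=r\restr(\alpha+1)$ for some $\alpha<\delta$. In this case $z_x=r(\alpha)$, so (c) says that $x=y_\alpha$.
\end{proof}

Each of the three conditions defines a $\Gd$ subset of $X$. For (c), note that the union of an open set and a singleton is $\Gd$. Every subset of $Y$ of size at most $\kappa$ arises from some set $\{y_\alpha:\alpha<\delta\}$ by deleting at most $\kappa$ points, so it is $\Gd$ in $X$ too. This proves (1).

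For (2), join $x,x'\in X$ by an edge if
\[
z_x\neq z_{x'}\quad\text{and}\quad S(u_x)\cap S(v_{x'})=\emptyset.
\]
This relation is $\Gd$ in $X\times X$. By Lemma~\ref{lem:comparable}, it holds if and only if $s_x$ and $s_{x'}$ are comparable and distinct. Hence it is a graph and $Y$ is a clique.

Suppose that $P\subseteq X$ is a $\kappa$-perfect clique. The paths $s_x$ for $x\in P$ are pairwise comparable and have distinct lengths. Take a dense subset $Q$ of $P$ of size at most $\kappa$. Since $|P|>\kappa$, there is $x'\in P$ such that $s_{x'}$ is longer than $s_x$ for all $x\in Q$. Then
\[
\{x\in P: z_{x'}\notin S(v_x)\}=\{x\in P: s_x\subsetneq s_{x'}\}.
\]
The left side is $\Gd$ in $P$. The right side contains $Q$ and has size at most $\kappa$. This contradicts Lemma~\ref{lem:baire}.
\end{proof}

\begin{corollary}\label{cor:rule}
Suppose $\Phi$ is a long rule.
\begin{enumerate}
\item $\ODD(X)$ fails for some $X$ that is definable from $\Phi$ and $\kappa$.
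\item If $\Phi$ is $\mathbf\Sigma_1$ and $\kappa=\omega$, then $\ODDw(\mathbf\Pi^1_1)$ fails.
\item If $\Phi$ is $\mathbf\Sigma_1$ and $\kappa>\omega$, then both conclusions of Theorem~\ref{thm:objects} hold and $\ODD(\kk)$ fails.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:rule} and Lemma~\ref{lem:sparse}. For (1), let $X$ be the image of $Z_\Phi$ under a definable homeomorphism from $(\kk)^3$ onto $\kk$.

Suppose that the graph of $\Phi$ is $\mathbf\Sigma_1$. Then so is $Z_\Phi$, since membership is witnessed by a path $s$ together with the sequence $\langle\Phi(s\restr\beta):\beta<\lh(s)\rangle\in H(\kappa^+)$. By Fact~\ref{fact:sigma1}, we can take $X$ to be $\mathbf\Pi^1_1$ in (2) and closed in (3). In the latter case $X$ is $\Gd$, so a set that is sparse in $X$ is sparse in $\kk$.
\end{proof}

\subsection{Reshaped sets}

Let $B$ be a set of ordinals. A set $A\subseteq\kappa^+$ is \emph{reshaped over $B$} if every $\alpha<\kappa^+$ has size at most $\kappa$ in $L[B,A\cap\alpha]$. We omit $B$ if it is empty. The next lemma is well known and goes back to \cite{JS70}.

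\begin{lemma}\label{lem:reshape}
If the ordinals that are regular in $L[B]$ form a nonstationary subset of $\kappa^+$, then some $A\subseteq\kappa^+$ is reshaped over $B$.
\end{lemma}

\begin{proof}
Let $C\subseteq[\kappa,\kappa^+)$ be a club of ordinals that are not regular in $L[B]$. Choose $A$ so that for each $\xi<\kappa^+$, its part in the interval $[\kappa\cdot\xi,\kappa\cdot\xi+\kappa)$ codes a well-order of $\kappa$ whose order type is an element of $C$ above $\xi$.

Suppose that $\alpha<\kappa^+$ is least such that $|\alpha|>\kappa$ holds in $M:=L[B,A\cap\alpha]$. By minimality, $\alpha=(\kappa^+)^M$. So $\alpha$ is regular in $L[B]$. For each $\xi<\alpha$ we have $\kappa\cdot\xi+\kappa<\alpha$. Hence the $\xi$-th well-order belongs to $M$, and its order type is less than $\alpha$. Thus $C$ is unbounded in $\alpha$ and $\alpha\in C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reshaped rule}
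If some $A\subseteq\kappa^+$ is reshaped over $B$, then there is a long rule that is definable from $B$ and $\kappa$. If $B=\emptyset$, then this rule is $\mathbf\Sigma_1$.
\end{lemma}

\begin{proof}
By a \emph{code} for $\alpha$ we mean an element of $\kk$ that codes, via G\"odel pairing, a reflexive well-order of type $\alpha$ on a subset of $\kappa$. For a sequence $s$ in $\kk$ of length $\alpha<\kappa^+$, let
\[
A_s:=\{\beta<\alpha: s(\beta)(0)=1\}.
\]
If $L[B,A_s]$ contains a code for $\alpha$, let $w_s$ be the least one in the canonical well-order of this model and put
\[
\Phi(s):=\{\langle0\rangle\conc w_s,\ \langle1\rangle\conc w_s\}.
\]
Otherwise $\Phi(s)$ is undefined. Note that this definition does not mention $A$.

Let $\chi$ be the characteristic function of $A$. Define $r(\alpha):=\langle\chi(\alpha)\rangle\conc w_{r\restr\alpha}$ by recursion on $\alpha<\kappa^+$. This is possible since $A_{r\restr\alpha}=A\cap\alpha$ and $A$ is reshaped over $B$. Distinct ordinals have distinct codes, so the sets $\Phi(r\restr\alpha)$ are pairwise disjoint. Hence $r$ is a path of length $\kappa^+$.

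Now let $B=\emptyset$. By condensation, $w=w_s$ holds if and only if there is $\eta$ with $\kappa,\alpha<\eta<\kappa^+$ such that $L_\eta[A_s]$ is a model of $\mathsf{ZF}^-$ in which $w$ is the least code for $\alpha$. This is a $\mathbf\Sigma_1$ condition.
\end{proof}

\subsection{Square sequences}

In this subsection, $\kappa$ is uncountable. An \emph{approximation} is a sequence $c=\langle c_\beta:\beta<\gamma\rangle$ with $\gamma\leq\kappa^+$ such that, for all indices below $\gamma$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $c_0=\emptyset$ and $c_{\beta+1}=\{\beta\}$.
\item If $\beta$ is a limit, then $c_\beta$ is a club in $\beta$ with $\otp(c_\beta)\leq\kappa$.
\item If $\xi<\beta$ is a limit point of $c_\beta$, then $c_\xi=c_\beta\cap\xi$.
\end{enumerate}
Jensen's principle $\square_\kappa$ \cite{Jen72} says that there is an approximation of length $\kappa^+$.

\begin{lemma}\label{lem:square}
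If $\square_\kappa$ holds, then there is a long $\mathbf\Sigma_1$ rule.
\end{lemma}

\begin{proof}
We first assign a code $w_c\in\kk$ to each approximation $c$ of successor length $\alpha+1$. Define $e_\beta:\beta\to\kappa$ by recursion on $\beta\leq\alpha$. Given $\xi<\beta$, let $\gamma:=\min(c_\beta\setminus\xi)$. Let $e_\beta(\xi)$ be the G\"odel code of the pair
\[
\big(\otp(c_\beta\cap\xi),\,0\big)\ \text{ if }\gamma=\xi,
\qquad
\big(\otp(c_\beta\cap\xi),\,1+e_\gamma(\xi)\big)\ \text{ if }\gamma>\xi.
\]
The first entry is less than $\kappa$ and determines $\gamma$. So each $e_\beta$ is injective, by induction. Define an injection $e:\alpha+1\to\kappa$ by $e(\alpha):=0$ and $e(\xi):=1+e_\alpha(\xi)$ for $\xi<\alpha$. Let $w_c$ code the image under $e$ of the structure
\[
\big(\alpha+1,\ \leq,\ \{(\xi,\beta):\xi\in c_\beta\}\big).
\]
The map $c\mapsto w_c$ is injective. It is $\mathbf\Sigma_1$, as it is given by an absolute recursion.

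For an approximation $c$ of any length $\alpha$, let $s_c:=\langle w_{c\restr(\beta+1)}:\beta<\alpha\rangle$. This sequence determines $c$. If $\alpha<\kappa^+$, let $E(c)$ be the set of approximations of length $\alpha+1$ that extend $c$. Whenever $E(c)\neq\emptyset$, put
\[
\Phi(s_c):=\{w_d:d\in E(c)\}.
\]
We leave $\Phi$ undefined elsewhere.

\begin{claim*}
$\Phi$ is a $\mathbf\Sigma_1$ rule.
\end{claim*}

\begin{proof}
Take any $d\in E(c)$. If $\otp(d_\alpha)=\kappa$, then $\cof(\alpha)=\kappa>\omega$. Any two clubs in $\alpha$ then have unboundedly many common limit points, so $E(c)=\{d\}$ by (c). If $\otp(d_\alpha)<\kappa$, then $\cof(\alpha)<\kappa$. In this case the last entry of every element of $E(c)$ lies in $[\alpha]^{<\kappa}$. In both cases $|E(c)|\leq\kappa$.

Moreover, $[\alpha]^{<\kappa}$ is computed absolutely from the parameter $[\kappa]^{<\kappa}\in H(\kappa^+)$ and any injection from $\alpha$ to $\kappa$. So in both cases, the value $\Phi(s_c)$ is verified by exhibiting $c$, one $d\in E(c)$, such an injection and the computations of the relevant codes. This gives a $\mathbf\Sigma_1$ definition.
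\end{proof}

Finally, let $c$ be an approximation of length $\kappa^+$. Then $s_c$ is a path for $\Phi$, since $w_d$ determines the length of $d$.
\end{proof}

\section{The strength of the dichotomy for definable sets}

We now prove the theorems stated in the introduction.

\subsection{Lower bounds}\label{sub:lower}

\begin{proof}[Proof of Theorems~\ref{thm:objects} and~\ref{thm:lower}~\textup{(2)}]
By Corollary~\ref{cor:rule}~(3), it suffices to find a long $\mathbf\Sigma_1$ rule under each of the two hypotheses of Theorem~\ref{thm:objects}. If $\square_\kappa$ holds, use Lemma~\ref{lem:square}. Suppose that $\kappa^+$ is not Mahlo in $L$. Since $L$ satisfies $\mathsf{GCH}$, the ordinals that are regular in $L$ are then nonstationary in $\kappa^+$. Now use Lemmas~\ref{lem:reshape} and~\ref{lem:reshaped rule} with $B=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}~\textup{(1)}]
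Assume $\ODD(\Dk)$. By Corollary~\ref{cor:rule}~(1), no long rule belongs to $\Dk$.

Take a set $B\in\HOD$ of ordinals with $V_{\kappa^+}\cap\HOD\subseteq L[B]$. An ordinal below $\kappa^+$ is regular in $L[B]$ if and only if it is regular in $\HOD$. By Lemmas~\ref{lem:reshape} and~\ref{lem:reshaped rule}, these ordinals are stationary in $\kappa^+$. They are then also stationary in the sense of $\HOD$.

It remains to see that $\kappa^+$ is a strong limit in $\HOD$. Otherwise there is an ordinal definable injective $\kappa^+$-sequence of subsets of some $\mu<\kappa^+$. With a surjection from $\kappa$ onto $\mu$ as a parameter, we obtain an injective $\kappa^+$-sequence $r\in\Dk$ in $\kk$. Then $\Phi(s):=\{r(\lh(s))\}$ defines a long rule in $\Dk$, a contradiction.
\end{proof}

\subsection{The L\'evy collapse}\label{sub:levy}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Note that $\kappa^{<\kappa}=\kappa$ and $\kappa^+=\lambda$ hold in $V[G]$.

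(1) $\Rightarrow$ (2): We reduce this to Theorem~\ref{thm:SS}~(2). Suppose that $X$ is defined in $V[G]$ by a formula $\varphi(x,a,B)$, where $a$ is a $\kappa$-sequence of ordinals and $B\in V$. By coding its transitive closure, we may assume that $B$ is a set of ordinals. Choose $\theta=\beth_\theta>\lambda$ such that $a,B\in V[G]_\theta$ and $\varphi$ is absolute between $V[G]_\theta$ and $V[G]$.

Let $\QQ\in V$ be the forcing from Fact~\ref{fact:coding} for $B$ and $\theta$, and let $K$ be $\QQ$-generic over $V[G]$. Then $\lambda$ is Mahlo in $V[K]$ and $G$ is $\Col(\kappa,{<}\lambda)$-generic over $V[K]$. By Easton's lemma, $\QQ$ adds no $\theta$-sequences to $V[G]$, so $V[K][G]_\theta=V[G]_\theta$. Since $B$ is ordinal definable in $V[K][G]$, we have $X\in\Dk$ there. Hence $\ODD(X)$ holds in $V[K][G]$ by Theorem~\ref{thm:SS}~(2). It holds in $V[G]$ because it only involves sets of rank less than $\theta$.

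(2) $\Rightarrow$ (1): Suppose that $\lambda$ is not Mahlo. Take a set $B\in V$ of ordinals with $V_\lambda\subseteq L[B]$, and a club $C\in V$ in $\lambda$ that consists of singular cardinals of $V$. Its elements are singular in $L[B]$, and it is a club in $\kappa^+$ in $V[G]$. By Lemmas~\ref{lem:reshape} and~\ref{lem:reshaped rule} and Corollary~\ref{cor:rule}~(1), $\ODD(X)$ fails in $V[G]$ for some $X$ definable from $B$ and $\kappa$.

The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are immediate.

(4) $\Rightarrow$ (1): Suppose that $0^\#$ does not exist and $\lambda$ is not Mahlo. By Jensen's covering theorem, every singular cardinal of $V$ is singular in $L$ \cite[Chapter~18]{Jec03}. So the argument for (2) $\Rightarrow$ (1) works with $B=\emptyset$ and yields a long $\mathbf\Sigma_1$ rule in $V[G]$. Then (4) fails by Corollary~\ref{cor:rule}~(2) and~(3).
\end{proof}

\subsection{The countable case}\label{sub:countable}

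Here $\kappa=\omega$. Condition (3) of Theorem~\ref{thm:countable} says that no subset of $\omega_1$ is reshaped. We use it to find an inner model with countably many reals that can recognize which of its trees are independent. The rest is the usual derivative argument for Souslin sets; compare \cite{Sol94}.

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
(1) $\Rightarrow$ (2) is clear. (2) $\Rightarrow$ (3) follows from Lemma~\ref{lem:reshaped rule} and Corollary~\ref{cor:rule}~(2).

Assume (3). Let $X$ be $\Sigma^1_2$ in $a\subseteq\omega$, let $H$ be box-open and let $\mathcal I$ be the set of $H$-independent trees.

\begin{claim*}
There is an inner model $M$ with $a\in M$ such that $\mathcal I\cap M$ is countable and belongs to $M$.
\end{claim*}

\begin{proof}
Applying (3) to subsets $b$ of $\omega$ shows that each $L[b]$ has only countably many reals. The same holds for bounded subsets $b$ of $\omega_1$, as these are coded by reals. We can therefore define $A\subseteq\omega_1$ recursively as follows. Let $A\cap\omega:=a$. For each infinite limit $\beta<\omega_1$, let $A\cap[\beta,\beta+\omega)$ code an enumeration of $\mathcal I\cap L[A\cap\beta]$.

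Let $\alpha<\omega_1$ be least such that $\alpha$ is uncountable in $M:=L[A\cap\alpha]$. Then $\alpha=\omega_1^M$. By condensation in $M$, each real of $M$ lies in $L[A\cap\beta]$ for some infinite limit $\beta<\alpha$. So $\mathcal I\cap M$ is the union of the sets coded in $A$ below $\alpha$. This union is countable and belongs to $M$.
\end{proof}

Let $U_0\in L[a]$ be the Shoenfield tree on $\omega\times\omega_1$ whose projection is $X$. For a subtree $U$ of $U_0$ and $p\in U$, let $U(p)$ be the tree of first coordinates of the nodes of $U$ that are comparable with $p$. Define
\[
U_{\xi+1}:=\{p\in U_\xi: U_\xi(p)\notin\mathcal I\}
\]
and take intersections at limits. These sets are trees, since $\mathcal I$ is closed under subtrees. By the claim, the recursion can be carried out in $M$. Let $U$ be the tree at which it stabilizes.

First suppose that $U=\emptyset$. Given $x\in X$, take a branch of $U_0$ with first coordinate $x$. For some $\xi$, this is a branch of $U_\xi$ with a node $p\notin U_{\xi+1}$. Then $x\in[U_\xi(p)]$ and $U_\xi(p)\in\mathcal I\cap M$. Hence $H\restr X$ is $\omega$-colorable by the claim and Fact~\ref{fact:basic}~(2).

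Now suppose that $U\neq\emptyset$. Then $U(p)\notin\mathcal I$ for all $p\in U$. Finite chains belong to $\mathcal I$ because hyperedges are non-constant, so $U$ has no terminal nodes. We choose $p_s\in U$ for $s\in{}^{<\omega}\omega$, beginning with the root. Given $p_s$, take $t_i\in U(p_s)$ with $\prod_{i<\omega}N_{t_i}\subseteq H$. Let $p_{s\conc\langle i\rangle}\in U$ be a proper extension of $p_s$ whose first coordinate extends $t_i$. Let $f(x)$ be the first coordinate of the branch $\bigcup_{n<\omega}p_{x\restr n}$. Then $f:{}^\omega\omega\to X$ is a continuous homomorphism from $\HH$ to $H\restr X$.
\end{proof}

\subsection{All regular cardinals}\label{sub:global}

The next lemma deals with the dihypergraphs added by later collapses. Its proof is an instance of the familiar absoluteness of $\Pi^1_1$ statements under closed forcing.

\begin{lemma}\label{lem:preserve}
Suppose that $2^\kappa=\kappa^+$, $X\subseteq\kk$ and $\ODD(X)$ holds. Then $\ODD(X)$ holds in every extension by a ${<}\kappa^+$-closed set forcing.
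\end{lemma}

\begin{proof}
The forcing does not change $H(\kappa^+)$, and this set has size $\kappa^+$. There is a first order sentence $\psi$ such that, both in $V$ and in the extension, $(H(\kappa^+),\in,X,H)\models\psi$ if and only if $H$ is a box-open dihypergraph for which both options in $\ODD(X)$ fail. Indeed, by Fact~\ref{fact:basic}~(2), $H\restr X$ is $\kappa$-colorable if and only if $X$ is covered by $H$-independent sets $[T_i]$ for some sequence $\langle T_i:i<\kappa\rangle$ of trees. Moreover, a continuous map $f$ is coded by $\{(s,t):f(N_s)\subseteq N_t\}\in H(\kappa^+)$.

Suppose that a condition $q$ forces $(H(\kappa^+),\in,X,\dot H)\models\psi$. There are $\kappa^+$ many sentences about this structure with parameters in $H(\kappa^+)$. By closure, we can build a descending sequence $\langle q_\xi:\xi<\kappa^+\rangle$ below $q$ with the following properties:
\begin{enumerate}[label={\upshape(\roman*)}]
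\item Each such sentence is decided by some $q_\xi$.
\item If some $q_\xi$ forces such a sentence $\exists v\,\varphi(v)$, then some $q_\eta$ forces $\varphi(b)$ for some $b\in H(\kappa^+)$.
\end{enumerate}
Let $H^*$ be the set of all $b\in H(\kappa^+)$ such that some $q_\xi$ forces $b\in\dot H$. By induction on formulas, a sentence holds in $(H(\kappa^+),\in,X,H^*)$ if and only if some $q_\xi$ forces it. Here (i) is used for negations and (ii) for existential quantifiers. Thus $\psi$ holds for $H^*\in V$, contradicting $\ODD(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The second assertion follows from Theorem~\ref{thm:lower}~(1). For the first, we use an iteration as in \cite[Subsection~4.4]{SS}, with Mahlo cardinals in place of inaccessible ones.

Let $C$ be the closure of the class consisting of $\omega$ and the Mahlo cardinals. For $\mu\in C$, let $\mu'$ be the least Mahlo cardinal above $\mu$. Define an iteration $\langle\PP_\alpha:\alpha\in\mathrm{Ord}\rangle$ with direct limits at inaccessible stages and inverse limits at all other limit stages. It is trivial at stages outside $C$. At stage $\mu\in C$, it forces with $\Col(\kappa_\mu,{<}\mu')$, where $\kappa_\mu$ is the least regular cardinal $\geq\mu$ of the $\PP_\mu$-extension. Let $G$ be generic for the whole iteration and let $G_\alpha$ be its restriction to $\PP_\alpha$.

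We use the following standard properties of reverse Easton iterations of L\'evy collapses; see \cite[Section~7]{Cum10} and \cite{DF08}. For each $\mu\in C$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $|\PP_\mu|<\mu'$. So $\mu'$ is Mahlo in $V[G_\mu]$, and $V[G_{\mu'}]$ is a $\Col(\kappa_\mu,{<}\mu')$-generic extension of $V[G_\mu]$.
\item In $V[G_{\mu'}]$, the rest of the iteration and all its initial segments are ${<}\mu'$-closed.
\item In $V[G_{\mu'}]$, the rest of the iteration is equivalent to the iteration defined there in the same way from stage $\mu'$ on. The latter is definable from $\mu'$ and homogeneous, so its largest condition decides all statements about elements of $V[G_{\mu'}]$.
\end{enumerate}
Since the tails are increasingly closed, $V[G]$ is a model of $\mathsf{ZFC}$.

Let $\kappa$ be a regular infinite cardinal of $V[G]$, and take $\mu\in C$ with $\mu\leq\kappa<\mu'$. Since $\kappa$ is regular in $V[G_\mu]$, we have $\kappa_\mu\leq\kappa$. All cardinals strictly between $\kappa_\mu$ and $\mu'$ are collapsed, so $\kappa=\kappa_\mu$. By (a) and Theorem~\ref{thm:SS}~(2), the model $W:=V[G_{\mu'}]$ satisfies $\kappa^{<\kappa}=\kappa$, $2^\kappa=\kappa^+=\mu'$ and $\ODD(\Dk)$. By (b), $W$ and $V[G]$ have the same $\kappa$-sequences of ordinals.

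In $V[G]$, let $X\in\Dk$ be a subset of $\kk$ and let $H$ be any box-open dihypergraph on $\kk$. The parameter that defines $X$ lies in $W$. By (c), $X$ belongs to $W$ and is in $\Dk$ there. So $\ODD(X)$ holds in $W$. Choose $\beta\geq\mu'$ with $H\in V[G_\beta]$. By (b) and Lemma~\ref{lem:preserve}, $\ODD(X)$ holds in $V[G_\beta]$. The coloring or homomorphism that it provides for $H$ also works in $V[G]$, since no $\kappa$-sequences are added.
\end{proof}

\section{Applications}\label{sec:app}

In this section, $\kappa$ is uncountable.

\subsection{Consequences that need a Mahlo cardinal}

We recall two principles from \cite[Subsection~6.3]{SS}. The first, $\CB^-_\kappa$, says that player~II wins V\"a\"an\"anen's perfect set game of length $\kappa$ on every subset of $\kk$ of size $\kappa^+$. It is shown there that player~II wins on $Y$ if and only if some subset of $Y$ has $\kappa$-perfect closure. The second is the Dole\v{z}al--Kubi\'s dichotomy $\DK_\kappa(\mathbf\Sigma^1_1(\kappa))$. It says that if at most $\kappa$ many finite dimensional $\Gd$ dihypergraphs on a continuous image of a closed subset of $\kk$ have a common clique of size $\kappa^+$, then they have a common $\kappa$-perfect clique.

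The versions of the Kechris--Louveau--Woodin dichotomy and of the Cantor--Bendixson decomposition defined in \cite[Section~6]{SS} satisfy
\[
\KLW^d_\kappa(\Dk)\Rightarrow\KLW_\kappa(\Dk)\Rightarrow\KLW_\kappa(\kk)\Rightarrow\CB^2_\kappa(\mathcal P(\kk))\Rightarrow\CB^-_\kappa
\tag{$*$}
\]
for $2\leq d<\kappa$ \cite[Section~7]{SS}. All of these statements, as well as $\DK_\kappa(\mathbf\Sigma^1_1(\kappa))$, hold after the L\'evy collapse of a Mahlo cardinal to $\kappa^+$ \cite[Section~6]{SS}. We need no further information about them.

\begin{theorem}\label{thm:app}
Each statement in $(*)$, and also $\DK_\kappa(\mathbf\Sigma^1_1(\kappa))$, implies that $\square_\kappa$ fails and $\kappa^+$ is Mahlo in $L$. Hence each of them is equiconsistent with a Mahlo cardinal.
\end{theorem}

\begin{proof}
Suppose that $\square_\kappa$ holds or $\kappa^+$ is not Mahlo in $L$. Theorem~\ref{thm:objects}~(2) refutes $\DK_\kappa(\mathbf\Sigma^1_1(\kappa))$. Let $Y$ be as in Theorem~\ref{thm:objects}~(1). If $\CB^-_\kappa$ held, some $Q\subseteq Y$ would have a $\kappa$-perfect closure $P$. Passing to a dense subset, we may assume $|Q|\leq\kappa$. Then $Q$ is a dense $\Gd$ subset of $P$, contradicting Lemma~\ref{lem:baire}. So all statements in $(*)$ fail.
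\end{proof}

\subsection{Some separations}

The next proposition answers \cite[Problems~7.6~(2) and~7.7]{SS} negatively for uncountable $\kappa$. Recall from \cite[Subsections~3.1 and~5.2]{SS} that $\ODD(\Dk,\Dk)$ implies the dichotomy $\mathsf{ODD}^d_\kappa(\Dk)$ in each dimension $2\leq d<\kappa$, and that $\ODD(X)$ implies the $\kappa$-perfect set property for $X$.

\begin{proposition}\
\begin{enumerate}
\item Relative to an inaccessible cardinal, it is consistent that $\ODD(\Dk,\Dk)$ holds and $\ODD(\kk)$ fails.
\item Relative to a Mahlo cardinal, it is consistent that $\ODD(\kk)$ holds and $\ODD(\Dk)$ fails.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), force over $L$ with $\Col(\kappa,{<}\lambda)$, where $\lambda$ is the least inaccessible cardinal above $\kappa$. Then apply Theorems~\ref{thm:SS}~(1) and~\ref{thm:exact}.

For (2), first collapse a Mahlo cardinal to $\kappa^+$. Using choice, take a subset of $\kk$ without the $\kappa$-perfect set property. By Fact~\ref{fact:coding}, a ${<}\kappa^+$-closed forcing makes this set ordinal definable. The forcing adds no subtrees of ${}^{<\kappa}\kappa$ and preserves $\kappa^+$, so $\ODD(\Dk)$ fails in the extension. It preserves $\ODD(\kk)$ by Lemma~\ref{lem:preserve}.
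\end{proof}

\section{Outlook}\label{sec:outlook}
\numberwithin{theorem}{section}

The equivalence of (1) and (2) in Theorem~\ref{thm:exact} holds over every ground model. To remove the parameter from $V$ we used the covering theorem. This plays no role in the equiconsistency results, but it leaves the following question for ground models with large cardinals.

\begin{problem}
Is it consistent that $\Col(\kappa,{<}\lambda)$ forces $\ODD(\Dk)$ for some inaccessible cardinal $\lambda$ that is not Mahlo?
\end{problem}

Two statements from \cite[Problem~7.2]{SS} are not covered by Theorems~\ref{thm:lower} and~\ref{thm:app}.

\begin{problem}
Let $\kappa$ be uncountable. Is a Mahlo cardinal needed for the Kechris--Louveau--Woodin dichotomy restricted to \emph{disjoint} pairs $(X,Y)$ with $X\in\Dk$? Is it needed for the determinacy of V\"a\"an\"anen's game on all subsets of $\kk$?
\end{problem}

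\end{document}
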